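# A short proof that maximal minors of 1-generic matrices have rational singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chau and Kummini proved that the maximal minors of a 1-generic matrix define a ring with rational singularities. We prove this, in all characteristics, by one induction on the number of columns. The inductive step uses one short exact sequence and one determinant expansion. No result on determinantal ideals is assumed, not even that the ideal of minors is radical.

## 1. Introduction

Let $k$ be a field, $S=k[x_1,\dots,x_N]$, and $M=(\ell_{ij})$ an $m\times n$ matrix of linear forms in $S$. The matrix is **1-generic** if $\lambda M\mu\neq0$ for every nonzero row vector $\lambda\in\bar k^m$ and every nonzero column vector $\mu\in\bar k^n$. (Remark 1 explains why the algebraic closure must be used.) Submatrices of a 1-generic matrix are 1-generic. We write $I_m(M)$ for the ideal of $m\times m$ minors, which is zero if $n<m$.

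As in [CK] and [Ko, 2.76], a **rational resolution** of a variety $X$ is a proper birational morphism $\pi\colon Z\to X$ with $Z$ nonsingular, such that
$$\pi_*\mathcal O_Z=\mathcal O_X,\qquad R^i\pi_*\mathcal O_Z=R^i\pi_*\omega_Z=0\quad(i>0).$$
A variety has **rational singularities** if it has a rational resolution. It is then normal.

**Theorem** ([CK, Theorem 1.1]). *Let $k$ be any field and let $M$ be a 1-generic $m\times n$ matrix with $1\le m\le n$. Then $R=S/I_m(M)$ is a domain, and $\operatorname{Spec}R$ has rational singularities.*

### Previous proofs

Eisenbud [E1], [E2, Theorem 6.4] showed that $R$ is a Cohen–Macaulay domain, resolved over $S$ by the Eagon–Northcott complex. Conca, Mostafazadehfard, Singh and Varbaro [CMSV] proved the theorem for Hankel matrices in characteristic zero.

Chau and Kummini [CK] prove the general statement, starting from Eisenbud's theorem. They resolve $\operatorname{Proj}R$ by an incidence variety and push forward its Koszul complex with a spectral sequence. They treat $\omega_Z$ by duality. Finally they pass to the cone using the $a$-invariant, the blow-up of the vertex and a second spectral sequence.

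Bath and Mustață [BM, Theorem 1.3 and Example 3.3] recover the square case over $\mathbb C$ using arc spaces, and point out that this case is due to Kempf. In [BM, Remark 3.1] they also present Kempf's argument from [Ke, Proposition 2], which is the shortest earlier route I know. It breaks the Koszul complex into short exact sequences, and it adapts to rectangular matrices. However, it takes the reducedness of the determinantal scheme as an input. That input is supplied by arc spaces in [BM], or else by Eisenbud's theorem and thus by the Eagon–Northcott theory.

### What is new

The contribution of this note is the proof. A single exact sequence gives the vanishing for $\mathcal O_Z$, the vanishing for $\omega_Z$, and the equality $H^0(\mathcal O_Z)=S/I_m(M)$. So the primeness of $I_m(M)$ is a conclusion rather than an input. The proof uses no Koszul or Eagon–Northcott complex, Cohen–Macaulay property, duality, spectral sequence, or passage from $\operatorname{Proj}R$ to its cone.

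Two ideas are borrowed.

* The incidence variety is the one used in Kempf's argument and, in projective form, in [CK]. Parts (a) and (b) of the Proposition below are Kempf's computation, carried out one equation at a time.
* Deleting a column and then a row comes from the liaison theory of determinantal schemes [KMMNP], [H2, Theorem 4.1]. There it produces generalized divisors on a possibly singular scheme. We apply it on the smooth incidence variety, where both divisors are simply hyperplane sections.

Apart from basic scheme theory, we use only the adjunction formula and the cohomology of projective space [H1, III.5.1]: for $P=\mathbb P^{m-1}_S$,
$$H^0(P,\mathcal O_P)=S,\qquad H^i(P,\mathcal O_P(d))=0\quad\text{for } i\ge1,\ d\ge -i. \tag{1}$$

## 2. The proof

Let $M$ be 1-generic of any size $m\times n$ with $m\ge1$ and $n\ge0$. Let $P=\mathbb P^{m-1}_S=\mathbb A^N_k\times\mathbb P^{m-1}_k$, with homogeneous coordinates $y_1,\dots,y_m$. Put
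$$f_j=\sum_{i=1}^m y_i\ell_{ij}\in H^0(P,\mathcal O_P(1)),$$
and let $Z=Z(M)\subseteq P$ be the closed subscheme $f_1=\dots=f_n=0$.

The $f_j$ are linear in $x$, so $Z$ is the kernel of a map of vector bundles $\mathcal O^{N}\to\mathcal O(1)^{n}$ on $\mathbb P^{m-1}_k$. At a point $\lambda\in\mathbb P^{m-1}(\bar k)$ this map is given by the $n$ entries of $\lambda M$. These are linearly independent by 1-genericity, so the map is surjective. Hence **$Z$ is a vector bundle of rank $N-n$ over $\mathbb P^{m-1}_k$**. In particular, $Z$ is smooth and integral, of codimension $n$ in $P$.

**Proposition.**

(a) *$H^i(Z,\mathcal O_Z(d))=0$ for $i\ge1$ and $d\ge -i$.*

(b) *The natural map $S\to H^0(Z,\mathcal O_Z)$ is surjective.*

(c) *Its kernel is $I_m(M)$.*

*Proof.* We use induction on $n$, for all $m$ at once. If $n=0$, the claims are (1). If $m=1$, then $Z=\operatorname{Spec}S/I_1(M)$ and the claims are clear. So let $n\ge1$ and $m\ge2$.

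Let $A$ be $M$ without its last column, and let $B$ be $A$ without its last row. The induction hypothesis applies to both. Inside the integral scheme $W=Z(A)$ we have
$$Z=\{f_n=0\},\qquad Z(B)=\{y_m=0\}.$$
Both have dimension $\dim W-1$, so $f_n$ and $y_m$ are nonzerodivisors on $W$. In particular we have an exact sequence
$$0\longrightarrow\mathcal O_W(d-1)\xrightarrow{\ f_n\ }\mathcal O_W(d)\longrightarrow\mathcal O_Z(d)\longrightarrow0. \tag{2}$$

(a) In the long exact sequence, $H^i(\mathcal O_Z(d))$ lies between $H^i(\mathcal O_W(d))$ and $H^{i+1}(\mathcal O_W(d-1))$. Both vanish by (a) for $A$.

(b) By (a) for $A$ we have $H^1(\mathcal O_W(-1))=0$, so $H^0(\mathcal O_W)\to H^0(\mathcal O_Z)$ is onto. By (b) for $A$, so is $S\to H^0(\mathcal O_W)$.

(c) At each point of $Z$ the rows of $M$ are dependent. Since $Z$ is reduced, $I_m(M)$ lies in the kernel.

For the converse, let $J\subseteq\{1,\dots,n-1\}$ have $m-1$ elements. Let $\Delta_J$ be the maximal minor of $B$ on the columns $J$, and $D_J$ the maximal minor of $M$ on the columns $J\cup\{n\}$. In the determinant $D_J$, multiply the last row by $y_m$ and add to it $y_i$ times row $i$, for each $i<m$. On $W$ the last row becomes $(0,\dots,0,f_n)$. Therefore
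$$y_mD_J=f_n\Delta_J\quad\text{on }W. \tag{3}$$

Now suppose that $g\in S$ vanishes on $Z$. By (2), $g|_W=f_ns$ for some $s\in H^0(\mathcal O_W(-1))$. By (b) for $A$, the regular function $y_ms$ is the restriction to $W$ of some $h\in S$. This function vanishes on $Z(B)$, so (c) for $B$ gives $h=\sum_J a_J\Delta_J$ with $a_J\in S$. (The sum is empty if $n<m$.) By (3),
$$y_mg=f_nh=y_m\sum_Ja_JD_J\quad\text{on }W.$$
Cancelling $y_m$, we see that $g-\sum_J a_JD_J$ vanishes on $W$. By (c) for $A$ it lies in $I_m(A)\subseteq I_m(M)$. Hence $g\in I_m(M)$. ∎

*Proof of the Theorem.* Now $m\le n$. By the Proposition, $R=H^0(Z,\mathcal O_Z)$. So $R$ is a domain, and the projection $Z\to\operatorname{Spec}S$ factors through a projective morphism
$$\pi\colon Z\to X=\operatorname{Spec}R\qquad\text{with}\quad \pi_*\mathcal O_Z=\mathcal O_X.$$

*Vanishing.* We have $\omega_P\cong\mathcal O_P(-m)$, and $Z$ is smooth of codimension $n$, cut out by $n$ sections of $\mathcal O_P(1)$. Adjunction gives $\omega_Z\cong\mathcal O_Z(n-m)$. As $X$ is affine, part (a) with $d=0$ and with $d=n-m\ge0$ gives
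$$R^i\pi_*\mathcal O_Z=R^i\pi_*\omega_Z=0\qquad(i>0).$$

*Birationality.* Since $\dim Z=N-n+m-1<N$, some nonzero element of $S$ vanishes on $Z$. Thus $I_m(M)\ne0$ by (c), and so $M$ has a nonzero minor $\delta$ of size $m-1$. (Take $\delta=1$ if $m=1$.) As $\delta$ has degree less than $m$, it is nonzero in $R$.

After permuting rows and columns, we may assume that $\delta$ is the upper left minor. Where $\delta\neq0$, Cramer's rule turns the equations $f_1=\dots=f_{m-1}=0$ into
$$y_i=c_iy_m\qquad(i<m,\ \ c_i\in S_\delta).$$
These define a copy of $\operatorname{Spec}S_\delta$ containing $\pi^{-1}(X_\delta)$ as a closed subscheme. So $\pi^{-1}(X_\delta)$ is affine. Its coordinate ring is $R_\delta$, because $\pi_*\mathcal O_Z=\mathcal O_X$. Thus $\pi$ is an isomorphism over the dense open set $X_\delta$.

Hence $\pi$ is a rational resolution. ∎

## 3. Two remarks

Neither remark is used in the proof.

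**Remark 1 (the ground field).** The definition of 1-genericity in [CK] is worded with vectors over $k$. The proof there passes to $\bar k$ and uses 1-genericity over $\bar k$, which is our hypothesis. The two conditions coincide when $k$ is algebraically closed. In general, the theorem is false under the weaker one. For example, over $\mathbb R$ take
$$M=\begin{pmatrix}u&-v\\ v&u\end{pmatrix}.$$
The squares of the two coefficients of the linear form $\lambda M\mu$ add up to $(\lambda_1^2+\lambda_2^2)(\mu_1^2+\mu_2^2)$. So $\lambda M\mu\ne0$ for all nonzero real $\lambda,\mu$. But the domain $\mathbb R[u,v]/(u^2+v^2)$ is not normal, since $v/u$ is integral over it and does not belong to it.

**Remark 2 (Cohen–Macaulayness).** Some authors include the Cohen–Macaulay property in the definition of rational singularities. The same induction gives it, by the usual liaison argument.

Write $R_M=S/I_m(M)$. We claim that $\operatorname{pd}_SR_M\le n-m+1$ whenever $n\ge m-1$. This is clear if $n=m-1$ or $m=1$. Otherwise let $A$, $B$, $W$ be as in the proof of the Proposition, and put $R_A=S/I_m(A)$, $R_B=S/I_{m-1}(B)$ and $L=H^0(\mathcal O_W(-1))$. The Proposition gives exact sequences
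$$0\to L\xrightarrow{\,y_m\,}R_A\to R_B\to0,\qquad 0\to L\xrightarrow{\,f_n\,}R_A\to R_M\to0.$$
By induction, $\operatorname{pd}R_A\le n-m$ and $\operatorname{pd}R_B\le n-m+1$. The first sequence gives $\operatorname{pd}L\le n-m$, and the second then proves the claim.

For $m\le n$ we have $\dim R=\dim Z=N-(n-m+1)$. So $R$ is Cohen–Macaulay by the Auslander–Buchsbaum formula.
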